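\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gram}{Gram}

\begin{document}

\title[Second moments of beta polytopes]{Second Moments of Beta Polytopes:\\ Exact Covariances from Planar Integrals}
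\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be the convex hull of $n$ independent random points in $\R^d$ with a rotationally invariant density, for instance a beta or a Gaussian density. For all $n$ and $d$ we determine the covariance matrix of the intrinsic volumes of $P_n$, including volume and surface area. Each mixed second moment is a sum of at most $d+1$ triple integrals, whose integrands depend only on the two-dimensional marginal density. For beta polytopes we also determine the variance of the number of facets. For the uniform distribution in a ball we obtain the variance of the number of vertices and, if $d\le5$, the covariance matrix of the whole $f$-vector. Letting $n\to\infty$, we express the limiting covariances of the intrinsic volumes of beta polytopes through double integrals. This evaluates, in every dimension, the constant in the Calka--Yukich variance asymptotics for the number of vertices of random polytopes in smooth convex bodies.
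\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of main results}
Let $X_1,\dots,X_n$ be independent random points in $\R^d$ with a common rotationally invariant density $f$, and let $P_n=[X_1,\dots,X_n]$ be their convex hull. Throughout, $d\ge2$, $n\ge d+1$ and $\E\|X_1\|^2<\infty$. The main example is the \emph{beta density}
\[
f_{d,\beta}(x)=\frac{\Gamma(\frac d2+\beta+1)}{\pi^{d/2}\,\Gamma(\beta+1)}\,(1-\|x\|^2)^\beta\,\ind_{\{\|x\|<1\}},\qquad \beta>-1,
\]
for which $P_n$ is called a \emph{beta polytope}. The choice $\beta=0$ gives the uniform distribution in the unit ball $\BB^d$.

The expected intrinsic volumes and face numbers of beta polytopes are known exactly \cite{Aff,KTT,Kab}. Kabluchko and Steigenberger \cite{KS} extended these formulas to points with different parameters. They also point out that explicit variances are available only in special cases, such as the volume of a simplex. Here we compute the following quantities, for every $n$ and $d$:
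\begin{itemize}
\item all covariances $\Cov(V_k(P_n),V_l(P_n))$ of intrinsic volumes, for every $f$ as above;
\item for beta polytopes with $d\ge3$, the variance of the number $f_{d-1}(P_n)$ of facets and its covariance with the volume;
\item for $\beta=0$, the variance of the number $f_0(P_n)$ of vertices and its covariances with all of these functionals.
\end{itemize}
The number of integration variables in the formulas is bounded independently of $n$ and $d$. We then use them to find limiting variance constants.

\subsection{A collection of results}
Let $\kappa_m$ be the volume of $\BB^m$, let $\omega_m=m\kappa_m$, and write $(x)_m=x(x-1)\cdots(x-m+1)$. Denote by $h_P$ the support function and by $S_k(P,\cdot)$ the $k$-th area measure of a polytope $P$. For $0\le k\le d-1$ and a Borel function $\varphi$ of at most linear growth put
\[
T_k(\varphi)=\frac1{\omega_d}\int_{\Sp^{d-1}}\varphi(h_{P_n}(u))\,S_k(P_n,\mathrm du).
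\]
These functionals contain the normalized intrinsic volumes $U_k=V_k(P_n)/V_k(\BB^d)$, because
\begin{equation}\label{eq:TU}
T_k(1)=U_k,\qquad T_k(\mathrm{id})=U_{k+1}.
\end{equation}

We now introduce the functions that enter the formulas. Let $p_0(r)$ be the joint density of two coordinates of $X_1$ at a point of norm $r$, and let
\[
p_1(r)=\int_r^\infty s\,p_0(s)\dd s,\qquad p_2(r)=\int_r^\infty s\,p_1(s)\dd s .
\]
For $\zeta>0$ and $\psi\in\R$ put $r_t=(\zeta^2-2t\zeta\sin\psi+t^2)^{1/2}$ and
\begin{equation}\label{eq:ray}
a_m=a_m(\zeta,\psi)=\int_0^\infty t^mp_0(r_t)\dd t\quad(m=0,1,2),\qquad
\sigma=\sigma(\zeta,\psi)=\int_0^\infty p_1(r_t)\dd t.
\end{equation}
We integrate over $\cD=\{(\zeta,\psi,\theta):\zeta>0,\ -\pi<\psi\le\pi,\ 0<\theta<\pi\}$, on which we set
\[
\psi'=\theta-\psi,\qquad h=\zeta\cos\psi,\qquad h'=\zeta\cos\psi',\qquad w=\int_\psi^{\pi-\psi'}a_1(\zeta,\chi)\dd\chi .
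\]
A prime on a function of $(\zeta,\psi)$ means that it is evaluated at $(\zeta,\psi')$. The symbol $p_m$ without an argument means $p_m(\zeta)$. For $0\le j\le d-1$ write $\nu=d-1-j$ and define
\begin{align*}
A_q&=\binom\nu q\sigma^q+\binom\nu{q-1}\sigma^{q-1}a_2,\\
B_q&=\binom{\nu-1}{q-1}\sigma^{q-1}a_0+\binom{\nu-1}{q-2}\sigma^{q-2}(a_0a_2-a_1^2),
\end{align*}
and
\begin{multline}\label{eq:Q}
Q_j^{q,q'}=\frac{(d-2)!\,d!}{\nu!\,(\nu+2)!}\Big[\,j\big(p_0p_2^{j-1}+(j-1)p_1^2p_2^{j-2}\big)A_qA'_{q'}\\
+j\nu\,p_1p_2^{j-1}\big(A_qB'_{q'}+B_qA'_{q'}\big)+\nu(\nu+2)\,p_2^jB_qB'_{q'}\Big].
\end{multline}
Here and below, terms with a vanishing numerical coefficient are omitted, and $0^0=1$. Finally, let $g_0$ be the density and $G$ the distribution function of one coordinate of $X_1$, and put $g_1(h)=\int_\R p_1(\sqrt{h^2+t^2})\dd t$.

\begin{theorem}[Mixed second moments of intrinsic volumes]\label{thm:main}
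Let $0\le k,l\le d-1$. Write $q=k+1-j$, $q'=l+1-j$ and $M=j+q+q'$. Then
\begin{multline}\label{eq:main}
\E[T_k(\varphi_1)T_l(\varphi_2)]=\frac{\omega_{d-1}}{\omega_d\,(d-1)_k(d-1)_l}\sum_{j=0}^{\min(k+1,\,l+1,\,d-1)}\frac{(n)_M}{j!}\\
\times\int_\cD\varphi_1(h)\varphi_2(h')\,w^{n-M}\,Q_j^{q,q'}\,(\sin\theta)^{\nu}\,\zeta\dd\zeta\dd\psi\dd\theta\;+\;\ind_{\{k=l=d-1\}}\,D,
\end{multline}
where
\begin{multline*}
D=\binom nd\frac{d\,\omega_{d-1}}{4\omega_d}\int_{\R^3}\varphi_1(h)\varphi_2(h)\,G(h)^{n-d}\,
\big(p_0p_2^{d-2}+(d-2)p_1^2p_2^{d-3}\big)\big(\sqrt{h^2+r^2}\big)\\
\times|t-r|^3\,p_0\big(\sqrt{h^2+t^2}\big)\dd t\dd r\dd h .
\end{multline*}
The first moments are
\begin{equation}\label{eq:first}
\E T_k(\varphi)=\frac{(n)_{k+1}}{k!}\int_\R\varphi(h)\,g_0(h)\,g_1(h)^k\,G(h)^{n-k-1}\dd h .
\end{equation}
\end{theorem}

By \eqref{eq:TU}, this determines the covariance matrix of $(V_1,\dots,V_d)$. For the volume, take $k=l=d-1$ and $\varphi_1=\varphi_2=\mathrm{id}$. Formulas of type \eqref{eq:first} are known \cite{Aff,KTT}; we include it to have the covariance in one notation.

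\begin{example}[Beta and Gaussian densities]\label{ex:beta}
Put $b=\zeta\sin\psi$. Integration by parts gives $a_1=ba_0+p_1$ and $a_2=ba_1+\sigma$, so only $a_0$ and $\sigma$ have to be computed. For $f=f_{d,\beta}$ and $\gamma=\beta+\frac d2$ we have, for $r<1$,
\[
p_0(r)=\frac\gamma\pi(1-r^2)^{\gamma-1},\qquad p_1(r)=\frac{(1-r^2)^\gamma}{2\pi},\qquad p_2(r)=\frac{(1-r^2)^{\gamma+1}}{4\pi(\gamma+1)},
\]
and $a_0,\sigma$ are given by incomplete beta integrals. For the standard Gaussian density, $p_0=p_1=p_2=g_0(h)g_0(b)$ and $a_0=\sigma=g_0(h)G(b)$.
\end{example}

\begin{remark}[Different parameters]
Let $X_i$ have its own rotationally invariant law $\mu_i$ of the above kind, for instance a beta law with parameter $\beta_i>-1$ as in \cite{KS}. By polarization, the expectation of a symmetric functional of the sample equals $\frac1{n!}\sum_{\varnothing\ne S\subseteq\{1,\dots,n\}}(-1)^{n-\#S}(\#S)^nE_S$. Here $E_S$ is its expectation for the common law $(\#S)^{-1}\sum_{i\in S}\mu_i$. These mixtures are rotationally invariant, so Theorem~\ref{thm:main} covers this setting too.
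\end{remark}

The number of facets requires one more ingredient. Let $f=f_{d,\beta}$ with $d\ge3$, and define
\[
\Psi(a,b,c)=\int_0^\infty\!\!\int_\R(at+b+cy)_+\,f_{3,\gamma-3/2}(r_t,y,0)\dd y\dd t .
\]
For $r\ge0$ let $v_1(r)$ be the volume of the convex body in $\R^{\nu+1}$ whose support function at $(x_0,\dots,x_\nu)$ is
\begin{equation}\label{eq:zonoid}
\Psi\Big(x_0,-rx_1,\sqrt{x_1^2+\dots+x_\nu^2}\Big)\ \text{ if }j\ge1,\qquad
\Psi\Big(x_0,x_1,\sqrt{x_2^2+\dots+x_\nu^2}\Big)\ \text{ if }j=0 .
\end{equation}
For $\nu=0$ this means $v_1=a_1$. By symmetry, $v_1$ reduces to a planar integral; see Remark~\ref{rem:zonoid}. Let $v_2(r)=A_{\nu+1}+r^2B_{\nu+1}$ if $j\ge1$, and $v_2(r)=B_d$ if $j=0$. The constants $\mm(N,j,p)$ below are the products of Gamma functions in \eqref{eq:miles}.

\begin{theorem}[Number of facets]\label{thm:facets}
Let $f=f_{d,\beta}$ with $d\ge3$, and put $Z_1=f_{d-1}(P_n)$ and $Z_2=d!\Vol_d(P_n)$. For $e\in\{1,2\}$,
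\[
\E[Z_1Z_e]=\E Z_e+\omega_d\omega_{d-1}\sum_{j=0}^{d-1}\frac{(n)_{2d-j}}{j!}\int_\cD(h')^{e-1}w^{n-2d+j}\,\Lambda_j\,\E[v_1(\mathsf r)v_e'(\mathsf r)]\,(\sin\theta)^\nu\zeta\dd\zeta\dd\psi\dd\theta .
\]
Here $\Lambda_0=1$. For $j\ge1$ we have $\Lambda_j=0$ if $\zeta\ge1$, and otherwise
\[
\Lambda_j=p_0^j\,(1-\zeta^2)^{(e+1)(j-1)/2}\,\mm(d-2,j,e+1).
\]
For $1\le j\le d-2$, the variable $\mathsf r^2/(1-\zeta^2)$ has the law $\mathrm{Beta}\big(\frac\nu2,\frac{(j-1)(d+e)}2+j\beta+1\big)$. For $j\in\{0,d-1\}$ we put $\mathsf r=0$.
\end{theorem}

The mean of $Z_1$ is known \cite{KTT}. For the uniform distribution, the identities of Efron \cite{Efr} and Buchta \cite{Buc05} bring in the vertices. We write $U_d(P_m)=\Vol_d(P_m)/\kappa_d$.

\begin{corollary}[Number of vertices]\label{cor:vert}
Let $\beta=0$ and $n\ge d+3$, and let $Z$ be an intrinsic volume or the number of facets. Then
\begin{align}
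\Var f_0(P_n)&=n(n-1)\,\E[U_d(P_{n-2})^2]+n\,\E U_d(P_{n-1})-n^2\big(\E U_d(P_{n-1})\big)^2,\label{eq:varf0}\\
\E[f_0(P_n)Z(P_n)]&=n\,\E Z(P_n)-n\,\E[U_d(P_{n-1})Z(P_{n-1})].\label{eq:covf0}
\end{align}
The second moments on the right are given by Theorems~\ref{thm:main} and~\ref{thm:facets} (for $d=2$ note that $f_1=f_0$). For $d\le5$ this determines the covariance matrix of the whole $f$-vector.
\end{corollary}

To describe the limit $n\to\infty$, let
\[
\eta=2\gamma+1=2\beta+d+1,\qquad \lambda=\frac{\Gamma(\gamma+1)}{2\sqrt\pi\,\Gamma(\gamma+\frac32)} .
\]
Let $R_k$ and $R_l'$ be independent, with $\lambda R_k^\eta\sim\mathrm{Gamma}(k+1)$ and $\lambda (R_l')^\eta\sim\mathrm{Gamma}(l+1)$. Thus $\E R_k^p=\lambda^{-p/\eta}\,\Gamma(k+1+p/\eta)/k!$. Let $\widehat Q_j^{q,q'}(x,x')$ be the expression \eqref{eq:Q} with $p_0=\frac\gamma\pi$, $p_1=\frac1{2\pi}$, $p_2=\frac1{4\pi(\gamma+1)}$, and with $a_m,\sigma$ replaced by
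\[
\hat a_m(x)=\frac\gamma\pi\int_0^{x+\sqrt{1+x^2}}\!\!\tau^m(1+2\tau x-\tau^2)^{\gamma-1}\dd\tau,\qquad
\hat\sigma(x)=\frac1{2\pi}\int_0^{x+\sqrt{1+x^2}}\!\!(1+2\tau x-\tau^2)^{\gamma}\dd\tau .
\]
Primed quantities are evaluated at $x'$. With $j,q,q',M$ as in Theorem~\ref{thm:main}, put
\begin{multline}\label{eq:ckl}
c_{kl}=\frac{\omega_{d-1}}{4\omega_d}\sum_j\frac{\Gamma(M+\frac{d+3}\eta)}{\eta\,j!\,(d-1)_k(d-1)_l}
\iint_{x+x'>0}\frac{(1+x^2)(1+x'^2)(x+x')^\nu\,\widehat Q_j^{q,q'}(x,x')}{(\hat\sigma(x)+\hat\sigma(x'))^{M+(d+3)/\eta}}\dd x\dd x'\\
-\frac{\omega_{d-1}\,\E\big[R_k^2R_l'^2(R_k+R_l')^{d-1}\big]}{4(d-1)\,\omega_d}
+\ind_{\{k=l=d-1\}}\frac{\eta^{d-1}\,\mm(d-1,d,3)\,\E R_{d-1}^{d+3}}{4\omega_d\,d!\,(d-1)!}.
\end{multline}

\begin{theorem}[Limiting covariances]\label{thm:limit}
Let $f=f_{d,\beta}$ with $\beta>-1$. For $1\le k,l\le d$,
\[
\lim_{n\to\infty}n^{\frac{d+3}{2\beta+d+1}}\Cov(V_k(P_n),V_l(P_n))=V_k(\BB^d)V_l(\BB^d)\sum_{i=0}^{k-1}\sum_{i'=0}^{l-1}c_{ii'} .
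\]
If $\beta=0$, then also
\begin{equation}\label{eq:limf0}
\lim_{n\to\infty}n^{-\frac{d-1}{d+1}}\Var f_0(P_n)=s_d:=\sum_{k,l=0}^{d-1}c_{kl}+\frac{d-3}{2(d+1)}\sum_{k=0}^{d-1}\E R_k^2 .
\end{equation}
\end{theorem}

Now let $K_n$ be the convex hull of $n$ independent uniform points in a convex body $K$ with $C^3$ boundary and positive Gauss curvature. Calka and Yukich \cite{CY} proved that $n^{-(d-1)/(d+1)}\Var f_0(K_n)$ converges to $\Vol_d(K)^{-(d-1)/(d+1)}\,\mathrm{as}(K)$ times a constant depending only on $d$, where $\mathrm{as}(K)$ is the affine surface area. Taking $K=\BB^d$ shows that their constant equals $\kappa_d^{(d-1)/(d+1)}s_d/\omega_d$.

\begin{remark}[A check in the plane]
For $d=2$ and $\beta=0$, the limit of $\Var f_0/\E f_0$ is known to be $\frac{16\pi^2}{27}\Gamma(\frac23)^{-3}-\frac{19}9=0.244\ldots$; see \cite{Gro,FH}. A coarse numerical quadrature of \eqref{eq:ckl} gives $0.24$. No proof below relies on this computation.
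\end{remark}

\begin{remark}[What is not covered]
We do not obtain the variance of $f_k(P_n)$ for $1\le k\le d-3$ when $d\ge6$. For $d\ge4$ we obtain the variance of $f_0(P_n)$ only when $\beta=0$. We make no claim that the integrals in \eqref{eq:ckl} have a closed form in general.
\end{remark}

\subsection{Earlier work and the idea of the proof}
The moments of the volume of a beta simplex were found by Miles \cite{Mil} and by Ruben and Miles \cite{RM}. In the plane there are exact variances for random convex chains \cite{Buc13} and a recursion for the distribution of the vertex number in a disk \cite{Mar}. Kabluchko \cite{Kab26} recently obtained distributional results for random cones by Gale duality. To our knowledge, no exact formula valid for all $n$ was known for the variance of the volume or of the vertex number in dimension $d\ge3$.

More is known asymptotically. Bounds on the order of the variance are due to K\"ufer \cite{Kuf} and Reitzner \cite{Rei} for uniform distributions, and to Fodor and Gr\"unfelder \cite{FG} for beta polytopes. Pafis and Pandis \cite{PP} proved lower bounds for rotationally invariant log-concave laws. Existence of limiting variances was established in \cite{CSY,CY}, where the constants are described by correlation functions of a limiting process.

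A second moment is a sum over pairs of faces, which we classify by the number $j$ of common vertices. This is a standard device; Heinrich and Muche \cite{HM} used it for Poisson--Voronoi tessellations. The difficulty is that the vertices of each face must lie below the hyperplane supporting the other. The truncated sections are not beta distributed, so the canonical decomposition on which \cite{KS} rests does not apply to them.

We get around this as follows. For intrinsic volumes, each face enters through its \emph{squared} volume, which is a polynomial. We project along the common face, as is done for tangent cones in \cite{KS}. The non-shared vertices then contribute only their moments of order at most two, and the shared ones only their moments of order at most four. The latter step is a fourth moment computation for a random determinant, in the spirit of \cite{Dem}. By rotational invariance, all these moments can be read off in the plane spanned by the two normal vectors.

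\section{Notation and facts from stochastic and convex geometry}

\subsection{Gram determinants}
Write $\Gram(v_1,\dots,v_q)=\det(\langle v_i,v_{i'}\rangle)$, with $\Gram(\varnothing)=1$. For points $x_i$, $i\in I$, let $\Delta_I$ be $(\#I-1)!$ times the volume of their simplex; it equals $1$ if $\#I=1$. If $r$ is the distance from the origin to their affine hull, then
\begin{equation}\label{eq:gramid}
\Gram(x_i:i\in I)=r^2\Delta_I^2,\qquad \Gram((1,x_i):i\in I)=(1+r^2)\Delta_I^2 .
\end{equation}
Let $\mu$ be a measure on $\R^m$ with finite second moment matrix $\Sigma=\int vv^{\mathsf T}\mu(\mathrm dv)$. The Cauchy--Binet formula and the expansion of the determinant give
\begin{equation}\label{eq:gram}
\int\Gram(v_1,\dots,v_q)\dd\mu^{\otimes q}=q!\,[s^q]\det(\mathrm{Id}+s\Sigma),
\end{equation}
where $[s^q]$ extracts the coefficient of $s^q$. We also use the zonoid formula \cite{Vit}:
\begin{equation}\label{eq:vitale}
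\int|\det(v_1,\dots,v_m)|\dd\mu^{\otimes m}=m!\,\Vol_m(Z_\mu),\qquad h_{Z_\mu}(x)=\int\langle x,v\rangle_+\,\mu(\mathrm dv).
\end{equation}

\subsection{Area measures}
For affinely independent points $x_i$, $i\in I$, with $\#I\le d$, let $S_I$ be the sphere of unit vectors $u$ for which $\langle u,x_i\rangle$ does not depend on $i\in I$. Call the common value $h$, and integrate over $S_I$ with respect to $(d-\#I)$-dimensional Hausdorff measure. For the random sample and $e\in\{1,2\}$ put
\[
Y_I^{(e)}(\varphi)=\Delta_I^{e-1}\int_{S_I}\varphi(h)\,\ind\{\langle u,X_i\rangle\le h\text{ for all }i\le n\}\dd u .
\]
Almost surely $P_n$ is simplicial. The indicator then selects the normal cone of $[X_i:i\in I]$ if this simplex is a face, and it vanishes otherwise. The description of the area measures of a polytope in \cite[Section~4.2]{Sch} therefore gives
\begin{equation}\label{eq:TY}
T_k(\varphi)=\frac1{\omega_d(d-1)_k}\sum_{\#I=k+1}Y_I^{(2)}(\varphi).
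\end{equation}
Identity \eqref{eq:TU} is the usual representation of mixed volumes by area measures \cite[Section~5.1]{Sch}.

On $S_I$ we have $|h|\le r$, with $r$ as in \eqref{eq:gramid}. Hadamard's inequality thus gives $(1+h^2)\Delta_I^2\le\prod_{i\in I}(1+\|X_i\|^2)$. So $Y_I^{(2)}(|\varphi|)$ and $Y_I^{(1)}(1)$ are square integrable. By linearity it suffices to prove our moment formulas for nonnegative weights, where Tonelli's theorem applies.

\subsection{Properties of beta distributions}
The following facts are due to Miles and Ruben \cite{Mil,RM}; see also \cite{KS}. The projection of $f_{d,\beta}$ to $\R^m$ is $f_{m,\beta+(d-m)/2}$. The restriction of $f_{d,\beta}$ to an affine $m$-plane meeting the open ball is a multiple of a rescaled $f_{m,\beta}$. For $1\le j\le N+1$ independent points with density $f_{N,\beta}$, and with $\gamma_N=\beta+\frac N2$,
\begin{equation}\label{eq:miles}
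\mm(N,j,p):=\E\Delta^p=\frac{\Gamma(j\gamma_N+\frac{jp}2+1)}{\Gamma(j\gamma_N+\frac{(j-1)p}2+1)}\left(\frac{\Gamma(\gamma_N+1)}{\Gamma(\gamma_N+1+\frac p2)}\right)^{j}\prod_{i=1}^{j-1}\frac{\Gamma(\frac{N+1-i+p}2)}{\Gamma(\frac{N+1-i}2)} .
\end{equation}
If $j\le N$, the distance $r$ from the origin to their affine hull satisfies
\begin{equation}\label{eq:canon}
r^2\sim\mathrm{Beta}\Big(\frac{N-j+1}2,\ \frac{(j-1)(N+1)}2+j\beta+1\Big),
\end{equation}
and $\Delta/(1-r^2)^{(j-1)/2}$ is independent of $r$.

\subsection{Moments on planes of codimension two}
From now on $N=d-2$, and we write points of $\R^d$ as $(z,y)\in\R^2\times\R^N$. Our moment assumption implies that $p_1$ and $p_2$ are bounded and that the integrals \eqref{eq:ray} are finite almost everywhere.

\begin{lemma}[Gaussian replacement]\label{lem:gauss}
Let $\xi$ be a standard Gaussian vector in $\R^N$, and let $\Pi$ be a homogeneous polynomial of degree $2m$ with $m\in\{0,1,2\}$. For almost every $z\in\R^2$,
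\[
\int_{\R^N}\Pi(y)f(z,y)\dd y=p_m(\|z\|)\,\E\Pi(\xi).
\]
Homogeneous polynomials of degree $1$ or $3$ integrate to zero.
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Otherwise write $f(x)=F(\|x\|^2/2)$ and $a=\|z\|^2/2$. In polar coordinates, the left side is $\E\Pi(\xi)$ times
\[
\frac{(2\pi)^{N/2}}{\Gamma(\frac N2+m)}\int_0^\infty F(a+v)\,v^{N/2+m-1}\dd v .
\]
For $m=0$ this is $p_0(\|z\|)$. Integrating it in the variable $a$ up to infinity raises $m$ by one, and this is the recursion that defines $p_1$ and $p_2$. The last claim follows from the symmetry $y\mapsto-y$.
\end{proof}

\section{Pairs of supporting hyperplanes}

\subsection{A Blaschke--Petkantschin formula for two hyperplanes}
Write $H=\{x:\langle u,x\rangle=h\}$ and $H'=\{x:\langle u',x\rangle=h'\}$, and let $\theta$ be the angle between the unit vectors $u$ and $u'$.

\begin{lemma}\label{lem:BP}
Let $I,J$ be nonempty index sets of size at most $d$ with $j=\#(I\cap J)\le d-1$. For every Borel function $F\ge0$ of $(x,u,h,u',h')$, where $x\in(\R^d)^{I\cup J}$,
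\[
\int\!\!\int_{S_I}\!\int_{S_J}F\dd u'\dd u\dd x=\int_{(\Sp^{d-1}\times\R)^2}\frac1{(\sin\theta)^{j}}\int F\,\Delta_I\Delta_J\dd x\,\dd u\dd h\dd u'\dd h' .
\]
In the inner integral on the right, $x_i$ runs over $H$, $H'$ or $H\cap H'$ according as $i$ lies in $I\setminus J$, $J\setminus I$ or $I\cap J$. For a single set $I$,
\begin{equation}\label{eq:BP1}
\int\!\!\int_{S_I}F\dd u\dd x=\int_{\Sp^{d-1}\times\R}\int_{H^I}F\,\Delta_I\dd x\dd u\dd h .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be the map with coordinates $\langle u,x_i\rangle-h$ for $i\in I$ and $\langle u',x_i\rangle-h'$ for $i\in J$. Let $\mathcal O$ be the open set on which $u\ne\pm u'$ and $\Delta_I\Delta_J>0$. Suppose first that $F$ is continuous with compact support in $\mathcal O$. We compute the limit of $\int F\Delta_I\Delta_J\,\delta_\eps(\Phi)$ in two ways, where $\delta_\eps$ is an approximate identity supported in the ball of radius $\eps$.

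For fixed $(u,h,u',h')$, the map $\Phi$ is affine in $x$. Its normal Jacobian has a factor $\sin\theta$ for each shared point and a factor $1$ for each other point. This gives the right side.

For fixed $x$, choose $i_0\in I$ and subtract the coordinate $\langle u,x_{i_0}\rangle-h$ from the other coordinates indexed by $I$. This change is unimodular. Integration over $h$ removes the first coordinate and leaves the map $u\mapsto(\langle u,x_i-x_{i_0}\rangle)_{i\in I\setminus\{i_0\}}$ on the sphere, whose zero set is $S_I$. At a zero, the vectors $x_i-x_{i_0}$ are tangent to the sphere, so the normal Jacobian is $\Delta_I$. The same holds for $J$, and the coarea formula gives the left side.

Both limits are uniform in the remaining variables, because the support of $F$ is compact in $\mathcal O$. Thus the two sides define the same Radon measure on $\mathcal O$. The complement of $\mathcal O$ is clearly a null set on the right. It is also null on the left. Indeed, either one of the spheres $S_I,S_J$ has positive dimension, or $\#I=\#J=d$ and $I\ne J$; in the latter case the two normals are not parallel for almost every $x$. The proof of \eqref{eq:BP1} is the same.
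\end{proof}

\subsection{Reduction to the plane}
For $(\zeta,\psi,\theta)\in\cD$ consider the planar vectors
\[
z=(\zeta,0),\qquad \mathsf e=(-\sin\psi,\cos\psi),\qquad \mathsf e'=(-\sin\psi',-\cos\psi').
\]
Let $\mu$ and $\mu'$ be the measures on $(0,\infty)\times\R^N$ with densities $f(z+t\mathsf e,y)$ and $f(z+t\mathsf e',y)$. Let $\mu_0$ be the measure on $\{0\}\times\R^N$ with density $f(z,y)$. Take $j$ points from $\mu_0$, $q$ points from $\mu$ and $q'$ points from $\mu'$. Let $I$ index the first two groups, and let $J$ index the first and the third. Define
\[
K^{e,e'}=\frac1{q!\,q'!}\int\Delta_I^e\,\Delta_J^{e'}\dd\mu_0^{\otimes j}\dd\mu^{\otimes q}\dd\mu'^{\otimes q'} .
\]

\begin{proposition}\label{prop:plane}
Let $j\le d-1$ and $\varphi_1,\varphi_2\ge0$. Summing over all $I,J\subseteq\{1,\dots,n\}$ with $\#I=k+1$, $\#J=l+1$ and $\#(I\cap J)=j$, we have
\[
\sum\E\big[Y_I^{(e)}(\varphi_1)Y_J^{(e')}(\varphi_2)\big]=\omega_d\omega_{d-1}\frac{(n)_M}{j!}\int_\cD\varphi_1(h)\varphi_2(h')\,w^{n-M}K^{e,e'}(\sin\theta)^\nu\zeta\dd\zeta\dd\psi\dd\theta .
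\]
\end{proposition}

\begin{proof}
There are $(n)_M/(j!\,q!\,q'!)$ such pairs, and all contribute equally. Apply Lemma~\ref{lem:BP} to one of them. All $n$ points must lie in the wedge $W=\{x:\langle u,x\rangle\le h,\ \langle u',x\rangle\le h'\}$. So the $n-M$ points not indexed by $I\cup J$ contribute $\PP[X_1\in W]^{n-M}$, and the others are integrated over $H\cap W$, $H'\cap W$ and $H\cap H'$.

By rotational invariance, $\mathrm du\,\mathrm du'$ may be replaced by $\omega_d\omega_{d-1}(\sin\theta)^{d-2}\mathrm d\theta$. Let $z$ be the point where $H\cap H'$ meets the plane spanned by $u$ and $u'$. In polar coordinates for $z$ we have $\mathrm dh\,\mathrm dh'=\sin\theta\,\zeta\dd\zeta\dd\psi$. After a rotation,
\[
z=(\zeta,0),\qquad u=(\cos\psi,\sin\psi),\qquad u'=(\cos\psi',-\sin\psi').
\]
The total power of $\sin\theta$ is $d-2-j+1=\nu$.

Since $\langle u',\mathsf e\rangle=\langle u,\mathsf e'\rangle=-\sin\theta<0$, the planar section of $W$ is bounded by the rays from $z$ in the directions $\mathsf e$ and $\mathsf e'$. Hence the three integrations are those against $\mu$, $\mu'$ and $\mu_0$. The section consists of the rays from $z$ in the directions $(-\sin\chi,\cos\chi)$ with $\psi\le\chi\le\pi-\psi'$. Finally $\|z+t\mathsf e\|=r_t$, so polar coordinates around $z$ give $\PP[X_1\in W]=w$.
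\end{proof}

\section{Explicit formula for the moments of two faces}

\subsection{The non-shared vertices}
By Lemma~\ref{lem:gauss}, the measure $\mu$ has the moments
\begin{equation}\label{eq:mom}
\int t^m\dd\mu=a_m,\qquad \int y\dd\mu=\int ty\dd\mu=0,\qquad \int yy^{\mathsf T}\dd\mu=\sigma\,\mathrm{Id}_N .
\end{equation}
Note that $A_q$ and $B_q$ are the coefficients of $s^q$ in
\[
A(s)=(1+\sigma s)^\nu(1+a_2s),\qquad B(s)=s(1+\sigma s)^{\nu-1}\big(a_0+(a_0a_2-a_1^2)s\big).
\]
For $j\ge1$ let $\Delta$ be the normalized volume of the simplex of the shared points $y_1,\dots,y_j\in\R^N$. Let $y_*$ be the point of their affine hull nearest to the origin, and put $r=\|y_*\|$. The linear space $L\subseteq\R^N$ orthogonal to this affine hull has dimension $N-j+1=\nu$ and contains $y_*$. Let $\pi_L$ be the orthogonal projection onto $L$. Then
\begin{equation}\label{eq:split}
\Delta_I^2=\Delta^2\,\Gram(v_1,\dots,v_q),\qquad v_i=(t_i,\pi_Ly_i'-y_*)\in\R\times L,
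\end{equation}
where $(t_i,y_i')$ are the $q$ points drawn from $\mu$.

\begin{lemma}\label{lem:own}
The integral $\frac1{q!}\int\Delta_I^2\dd\mu^{\otimes q}$ equals $\Delta^2(A_q+r^2B_q)$ if $j\ge1$, and $B_q$ if $j=0$.
\end{lemma}

\begin{proof}
Let $j\ge1$. By \eqref{eq:mom}, the vector $v_i$ in \eqref{eq:split} has the second moment matrix
\[
\Sigma=\begin{pmatrix}a_2&-a_1y_*^{\mathsf T}\\-a_1y_*&\sigma\,\mathrm{Id}_\nu+a_0y_*y_*^{\mathsf T}\end{pmatrix}.
\]
If $\nu\ge1$, take a basis of $L$ whose first vector is parallel to $y_*$. Then
\[
\det(\mathrm{Id}+s\Sigma)=(1+\sigma s)^{\nu-1}\big[(1+a_2s)(1+\sigma s+a_0r^2s)-a_1^2r^2s^2\big]=A(s)+r^2B(s).
\]
If $\nu=0$, then $r=0$ and the determinant is $A(s)$. Now use \eqref{eq:gram}.

Let $j=0$. By \eqref{eq:gramid}, $\Delta_I^2$ is the Gram determinant of the vectors $(1,t_i,y'_i)$ minus that of the vectors $(t_i,y'_i)$. By \eqref{eq:gram}, the required integral is the coefficient of $s^q$ in
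\[
(1+\sigma s)^N\big[(1+a_0s)(1+a_2s)-a_1^2s^2-(1+a_2s)\big].
\]
This is $B(s)$, since $\nu-1=N$.
\end{proof}

\subsection{The shared vertices}
Put $W_j=\frac{(d-2)!\,d!}{\nu!\,(\nu+2)!}$.

\begin{lemma}\label{lem:shared}
For $1\le j\le d-1$, with integrals taken against $\mu_0^{\otimes j}$,
\begin{gather*}
\int\Delta^4=W_j\,j\big(p_0p_2^{j-1}+(j-1)p_1^2p_2^{j-2}\big),\\
\int r^2\Delta^4=W_j\,j\nu\,p_1p_2^{j-1},\qquad \int r^4\Delta^4=W_j\,\nu(\nu+2)\,p_2^j .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Gamma_j=\Gram(y_1,\dots,y_j)$, and let $C_{ab}$ be the cofactors of the Gram matrix. By \eqref{eq:gramid} and the matrix determinant lemma,
\[
r^2\Delta^2=\Gamma_j,\qquad \Delta^2=\sum_{a,b}C_{ab}.
\]
The polynomial $C_{aa}$ has degree $0$ in $y_a$. For $a\ne b$, the polynomial $C_{ab}$ has degree $1$ in each of $y_a$ and $y_b$. Both have degree $2$ in every other variable. Discard the terms that are odd in some variable and apply Lemma~\ref{lem:gauss} to one variable at a time. With $\E$ referring to independent standard Gaussian vectors $y_i$, this gives
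\begin{gather*}
\int\Delta^4=j\,p_0p_2^{j-1}\,\E C_{11}^2+j(j-1)\,p_1^2p_2^{j-2}\,\E\big[C_{11}C_{22}+2C_{12}^2\big],\\
\int r^2\Delta^4=j\,p_1p_2^{j-1}\,\E[\Gamma_jC_{11}],\qquad \int r^4\Delta^4=p_2^j\,\E\Gamma_j^2 .
\end{gather*}
The Gram determinant $\Gamma_m$ of $m$ Gaussian vectors is a product of independent $\chi^2$ variables with $N,N-1,\dots,N-m+1$ degrees of freedom. Hence
\[
\E C_{11}^2=\E\Gamma_{j-1}^2=\prod_{i=0}^{j-2}(N-i)(N-i+2)=W_j .
\]
Since $\Gamma_j$ is $C_{11}$ times an independent $\chi^2_\nu$ variable, we get $\E[\Gamma_jC_{11}]=\nu W_j$ and $\E\Gamma_j^2=\nu(\nu+2)W_j$.

For $j\ge2$, let $\xi_1,\xi_2$ be the projections of $y_1,y_2$ onto the orthogonal complement of $y_3,\dots,y_j$, which has dimension $\nu+1$. Then $C_{11},C_{22},C_{12}$ are $\Gram(y_3,\dots,y_j)$ times $\|\xi_2\|^2$, $\|\xi_1\|^2$ and $-\langle\xi_1,\xi_2\rangle$, respectively. Therefore
\[
\E\big[C_{11}C_{22}+2C_{12}^2\big]=\big((\nu+1)^2+2(\nu+1)\big)\,\E\Gamma_{j-2}^2=W_j .\qedhere
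\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Apply Lemma~\ref{lem:own} to both faces and then Lemma~\ref{lem:shared}. This gives $K^{2,2}=Q_j^{q,q'}$ for $j\ge1$. The identity also holds for $j=0$, because then $W_0\,\nu(\nu+2)=1$. In view of \eqref{eq:TY}, Proposition~\ref{prop:plane} now yields the sum in \eqref{eq:main}.

The only pairs not yet counted are those with $I=J$ and $\#I=d$, which occur when $k=l=d-1$. Since $n\ge d+1$, at most one of the two vectors in $S_I$ is an outer normal. By \eqref{eq:BP1}, these pairs contribute
\begin{equation}\label{eq:diag}
D=\frac{\binom nd}{\omega_d\,(d-1)!^2}\int_\R\varphi_1(h)\varphi_2(h)\,G(h)^{n-d}\mathcal J(h)\dd h,\qquad \mathcal J(h)=\int_{H^d}\Delta_I^3\prod_{i\in I}f(x_i)\dd x .
\end{equation}
Apply \eqref{eq:BP1} once more, now inside $H$ and to the first $d-1$ points. These lie on a plane of codimension two in $\R^d$, at signed distance $r$ from the center of $H$, and each such plane has two normals in $H$. We have $\Delta_I=\Delta\,|t-r|$, where $t$ is the corresponding coordinate of the last point. Thus
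\[
\mathcal J(h)=\frac{\omega_{d-1}}2\int_\R\Big(\int\Delta^4\dd\mu_0^{\otimes(d-1)}\Big)\int_\R|t-r|^3p_0\big(\sqrt{h^2+t^2}\big)\dd t\dd r,
\]
where $\mu_0$ is taken at $\zeta=\sqrt{h^2+r^2}$. Lemma~\ref{lem:shared} with $j=d-1$ and $W_{d-1}=(d-2)!\,d!/2$ gives the stated form of $D$.

For the first moment, use \eqref{eq:TY}, \eqref{eq:BP1} and the case $j=0$ of Lemma~\ref{lem:own}, with the ray replaced by a full line. The quantity $a_0a_2-a_1^2$ does not depend on the origin of $t$. If $t$ is measured from the point nearest to $0$, then $a_0=g_0(h)$, $a_1=0$, and $a_2=\sigma=g_1(h)$ by integration by parts. So for a full line
\begin{equation}\label{eq:full}
B_{k+1}=\binom{d-1}kg_0(h)\,g_1(h)^k,
\end{equation}
and \eqref{eq:first} follows. \qed

\section{Results on beta polytopes}
From now on $f=f_{d,\beta}$.

\subsection{Facets}
\begin{proof}[Proof of Theorem~\ref{thm:facets}]
We have $Z_1=\sum_{\#I=d}Y_I^{(1)}(1)$ and $Z_2=\sum_{\#I=d}Y_I^{(2)}(\mathrm{id})$. In the product $Z_1Z_e$, the terms with $I=J$ add up to $Z_e$. To the others we apply Proposition~\ref{prop:plane} with $q=q'=d-j=\nu+1$. It remains to show that $K^{1,e}=\Lambda_j\,\E[v_1(\mathsf r)v_e'(\mathsf r)]$.

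Let $j\ge1$. By \eqref{eq:split}, $\Delta_I=\Delta\,|\det(v_1,\dots,v_q)|$. Choose the first coordinate axis of $L$ in the direction of $y_*$. For $x=(x_0,\dots,x_\nu)$ we then have
\[
\langle x,v_i\rangle=x_0t_i-rx_1+\langle(x_1,\dots,x_\nu),\pi_Ly_i'\rangle .
\]
By rotational invariance in $y$, the zonoid in \eqref{eq:vitale} has the first support function in \eqref{eq:zonoid}; note that $f_{3,\gamma-3/2}$ is the three-dimensional marginal of $f$. Hence $\frac1{q!}\int\Delta_I\dd\mu^{\otimes q}=\Delta\,v_1(r)$. Together with Lemma~\ref{lem:own}, this gives
\[
K^{1,e}=\int\Delta^{e+1}v_1(r)\,v_e'(r)\dd\mu_0^{\otimes j}.
\]
The measure $\mu_0$ vanishes if $\zeta\geq1$. Otherwise it is $p_0$ times the law $f_{N,\beta}$ dilated by $\sqrt{1-\zeta^2}$. By \eqref{eq:miles}, the measure $\Delta^{e+1}\mu_0^{\otimes j}$ has total mass $\Lambda_j$. By \eqref{eq:canon} and the independence stated there, the weight $\Delta^{e+1}$ adds $(e+1)(j-1)/2$ to the second parameter of the law of $r^2/(1-\zeta^2)$. This gives the stated distribution of $\mathsf r$.

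For $j=0$ we have $\Delta_I=|\det((1,t_i,y_i'):i\in I)|$. Now \eqref{eq:vitale} leads to the second support function in \eqref{eq:zonoid}, and $K^{1,e}=v_1v_e'$.
\end{proof}

\begin{remark}\label{rem:zonoid}
Let $\nu\ge2$. Either support function in \eqref{eq:zonoid} has the form $\mathcal H(x_0,x_1,\|(x_2,\dots,x_\nu)\|)$. A point $(p,y)\in\R^2\times\R^{\nu-1}$ belongs to the body if and only if $\langle x,p\rangle+\|y\|\le \mathcal H(x,1)$ for all $x\in\R^2$. Hence
\[
v_1=\kappa_{\nu-1}\int_{\R^2}\Big(\inf_{x\in\R^2}\big(\mathcal H(x,1)-\langle x,p\rangle\big)\Big)_+^{\nu-1}\dd p .
\]
\end{remark}

\subsection{Vertices}
\begin{proof}[Proof of Corollary~\ref{cor:vert}]
We recall the argument of \cite{Efr,Buc05}. Let $Y=n-f_0(P_n)$ count the sample points that are not vertices. Almost surely, $X_n$ is not a vertex if and only if $X_n\in P_{n-1}$, and then $P_n=P_{n-1}$. So $\E[YZ(P_n)]=n\,\E[U_d(P_{n-1})Z(P_{n-1})]$, which is \eqref{eq:covf0}. In the same way $\E Y=n\,\E U_d(P_{n-1})$.

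Neither $X_{n-1}$ nor $X_n$ is a vertex if and only if both lie in $P_{n-2}$. So $\E[Y(Y-1)]=n(n-1)\,\E[U_d(P_{n-2})^2]$, and \eqref{eq:varf0} follows. For $d\le5$, the Dehn--Sommerville equations express the $f$-vector of a simplicial polytope as an affine function of $f_0$ and $f_{d-1}$.
\end{proof}

\subsection{Limiting covariances}
Write $T_k=T_k(1-\mathrm{id})$. By \eqref{eq:TU},
\[
1-U_k=T_0+\dots+T_{k-1}.
\]
The first claim of Theorem~\ref{thm:limit} is therefore a consequence of the following proposition. Put $\eps=n^{-1/\eta}$. Constants $c,C>0$ may depend on $d$ and $\beta$.

\begin{proposition}\label{prop:limit}
For $0\le k,l\le d-1$ we have $\eps^{-(d+3)}\Cov(T_k,T_l)\to c_{kl}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Write $h=\cos\alpha$ and $h'=\cos\alpha'$ with $\alpha,\alpha'\in(0,\pi)$, and put $\bar G=1-G$. Then
\[
g_0(h)=\eta\lambda\sin^{\eta-2}\alpha,\qquad g_1(h)=\lambda\sin^\eta\alpha,\qquad c\alpha^\eta\le\bar G(h)\le C\alpha^\eta,
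\]
and $\bar G(h)\sim\lambda\alpha^\eta$ as $\alpha\to0$. Let $m_k(h)=(1-h)g_0(h)g_1(h)^k/k!$. Under the substitution $\alpha=\eps R$,
\begin{equation}\label{eq:single}
\eps^{-2}(n)_{k+1}\,m_k(h)\,G(h)^{n-k-1}\,|\mathrm dh|\ \longrightarrow\ \tfrac12R^2\,\PP[R_k\in\mathrm dR].
\end{equation}
The densities converge pointwise and are dominated by $CR^{(k+1)\eta+1}e^{-cR^\eta}$.

\medskip\noindent\emph{Step 1: Decomposition.}
Let $\Theta$ have the probability density $\frac{\omega_{d-1}}{\omega_d}\sin^{d-2}\theta$ on $(0,\pi)$. Consider the part $\zeta>1$ of \eqref{eq:main}, where only $j=0$ contributes. Each of the two rays contains either a whole chord of the unit disk or no part of it. Both contain their chords exactly when the two caps are disjoint, that is, when $\theta>\alpha+\alpha'$. In that case $w=1-\bar G(h)-\bar G(h')$, and \eqref{eq:full} applies.

Let $E_1$ be the part $\zeta<1$ of the sum in \eqref{eq:main}. Subtracting the product of the first moments gives
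\[
\Cov(T_k,T_l)=E_1-E_2+E_3+\ind_{\{k=l=d-1\}}D,
\]
where, with $\Pi(h,h')=(n)_{k+1}(n)_{l+1}G(h)^{n-k-1}G(h')^{n-l-1}$,
\begin{align*}
E_2&=\iint m_k(h)m_l(h')\,\Pi(h,h')\,\PP[\Theta<\alpha+\alpha']\dd h\dd h',\\
E_3&=\iint m_k(h)m_l(h')\Big[(n)_{k+l+2}\big(1-\bar G(h)-\bar G(h')\big)^{n-k-l-2}-\Pi(h,h')\Big]\PP[\Theta>\alpha+\alpha']\dd h\dd h' .
\end{align*}

\medskip\noindent\emph{Step 2: The terms $E_2$, $E_3$ and $D$.}
We have $\PP[\Theta<a]\le Ca^{d-1}$, and $\PP[\Theta<a]\sim\frac{\omega_{d-1}}{(d-1)\omega_d}a^{d-1}$ as $a\to0$. By \eqref{eq:single}, $-\eps^{-(d+3)}E_2$ converges to the second term of \eqref{eq:ckl}.

Put $v=n\bar G(h)$ and $v'=n\bar G(h')$. For disjoint caps,
\[
0\le1-\bar G(h)-\bar G(h')=G(h)G(h')-vv'/n^2 .
\]
By the mean value theorem, the bracket in $E_3$ is, for large $n$, at most $Cn^{k+l+1}(1+v+v')^2e^{-(v+v')/2}$ in absolute value. Hence $E_3=O(\eps^4/n)=O(\eps^{4+\eta})$. This is $o(\eps^{d+3})$, because $\eta>d-1$.

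In \eqref{eq:diag} we have $\mathcal J(h)=\mm(d-1,d,3)\,g_0(h)^d\sin^{3(d-1)}\alpha$. The substitution $\alpha=\eps R$ and dominated convergence give
\[
\eps^{-(d+3)}D\to\frac{\eta^d\,\mm(d-1,d,3)}{4\omega_d\,d!\,(d-1)!^2}\int_0^\infty R^{d+2}(\lambda R^\eta)^de^{-\lambda R^\eta}\dd R .
\]
This is the last term of \eqref{eq:ckl}.

\medskip\noindent\emph{Step 3: A majorant for $E_1$.}
Put $\varrho=\sqrt{1-\zeta^2}$, so that $\zeta\,|\mathrm d\zeta|=\varrho\dd\varrho$. Use $(\varrho,\psi,\psi')$ as variables, with both angles represented in $(-\pi,\pi]$, and let $\ell=\varrho+|\psi|+|\psi'|$. From $\cos\alpha=\zeta\cos\psi$ we get
\[
c(\varrho+|\psi|)\le\alpha\le C(\varrho+|\psi|),\qquad \varrho\le\sin\alpha\le C\ell,
\]
and the same holds for $\alpha'$ and $\psi'$. Consequently
\[
w\le\min(G(h),G(h'))\le e^{-c\ell^\eta},\qquad (1-h)(1-h')\le C\ell^4,\qquad \sin\theta\le\ell .
\]
The section of the ball by $H$ has diameter $2\sin\alpha$, so $\Delta_I\le(2\sin\alpha)^k$. Moreover $a_0\le g_0(h)$ and $p_0=\frac\gamma\pi\varrho^{\eta-3}$. Since $Q_j^{q,q'}=K^{2,2}$, the integrand of the $j$-th term is, for large $n$, at most
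\[
Cn^M\,\ell^{4+\nu}\,(\sin\alpha)^{q\eta+2j-2}\,(\sin\alpha')^{q'\eta+2j-2}\,\varrho^{\,j(\eta-3)+1}\,e^{-cn\ell^\eta}.
\]
Bound nonnegative powers of the sines by powers of $C\ell$, and negative ones by powers of $\varrho$.

The resulting exponent of $\varrho$ exceeds $-1$. For $j=0$ it is at least $\min(1,2\eta-3)$, and $\eta>1$. For $j\ge1$ it equals $j(\eta-3)+1$, where $j\le d-1<\eta$; this exceeds $-1$ for $d=2$ and $d=3$, and it is positive for $d\ge4$. The exponents of $\ell$ and $\varrho$ add up to $M\eta+d$. So, after the substitution $(\varrho,\psi,\psi')=\eps(\rho,x,x')$ and division by $\eps^{d+3}$, we have an integrable majorant that does not depend on $n$.

\medskip\noindent\emph{Step 4: The limit of $E_1$.}
Fix $(\rho,x,x')$. In the limit, the constraint on $\theta$ becomes $x+x'>0$. We have $1-h\sim\eps^2(\rho^2+x^2)/2$ and $\sin\theta\sim\eps(x+x')$. Since $1-r_t^2=\varrho^2+2t\zeta\sin\psi-t^2$, the substitution $t=\eps\tau$ gives
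\[
a_m\sim(\eps\rho)^{\eta-2+m}\,\hat a_m(x/\rho),\qquad \sigma\sim(\eps\rho)^\eta\,\hat\sigma(x/\rho).
\]
Also $p_m$ is $(\eps\rho)^{\eta-3+2m}$ times the constant used in $\widehat Q$. Every monomial of \eqref{eq:Q} thus scales with the same power, and
\[
(\eps\rho)^{-(M\eta+j-4)}\,Q_j^{q,q'}\to\widehat Q_j^{q,q'}(x/\rho,x'/\rho).
\]

To find $w$, describe a point $(z_1,z_2)$ of the disk near $(1,0)$ by $\tau=z_2/\eps$ and $v=(1-z_1^2-z_2^2)/\eps^2$. The planar marginal law becomes $\eps^\eta\frac\gamma{2\pi z_1}v^{\gamma-1}\dd v\dd\tau$. In these coordinates the part of the disk outside the wedge stays bounded. Its indicator converges almost everywhere to that of the set
\[
\{\tau>0,\ 0<v<\rho^2+2\tau x-\tau^2\}\ \cup\ \{\tau<0,\ 0<v<\rho^2-2\tau x'-\tau^2\}.
\]
Integrating over $v$, we find
\[
n(1-w)\to\rho^\eta\big(\hat\sigma(x/\rho)+\hat\sigma(x'/\rho)\big).
\]
Now apply dominated convergence and replace $(x,x')$ by $(\rho x,\rho x')$. With $S=\hat\sigma(x)+\hat\sigma(x')$, the integral over $\rho$ is
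\[
\int_0^\infty\rho^{M\eta+d+2}e^{-S\rho^\eta}\dd\rho=\frac{\Gamma(M+\frac{d+3}\eta)}{\eta\,S^{M+(d+3)/\eta}} .
\]
Hence $\eps^{-(d+3)}E_1$ converges to the first term of \eqref{eq:ckl}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:limf0}]
Let $\beta=0$, so that $\eta=d+1$, and put $\delta_n=1-\E U_d(P_n)$. By \eqref{eq:first} and \eqref{eq:single},
\[
\eps^{-2}\delta_n\to\delta:=\frac12\sum_{k=0}^{d-1}\E R_k^2 .
\]
Formula \eqref{eq:first} also gives
\[
\delta_{n-1}-\delta_n=\sum_{k=0}^{d-1}(n)_{k+1}\int m_k(h)\,G(h)^{n-k-2}\Big(\bar G(h)-\frac{k+1}n\Big)\dd h .
\]
Therefore
\[
n\eps^{-2}(\delta_{n-1}-\delta_n)\to\frac12\sum_{k=0}^{d-1}\E\big[(\lambda R_k^\eta-k-1)R_k^2\big]=\frac{2\delta}{d+1}.
\]
We rewrite \eqref{eq:varf0} as
\begin{multline*}
\Var f_0(P_n)=n(n-1)\Var U_d(P_{n-2})+n\delta_{n-1}-2n(n-1)(\delta_{n-2}-\delta_{n-1})\\
+\big[n(n-1)\delta_{n-2}^2-n^2\delta_{n-1}^2\big].
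\end{multline*}
The bracket is $O(n\eps^4)$. Divide by $n\eps^2=n^2\eps^{d+3}=n^{(d-1)/(d+1)}$ and use Proposition~\ref{prop:limit}. The limit is $\sum_{k,l}c_{kl}+\delta-\frac{4\delta}{d+1}=s_d$. This completes the proof of Theorem~\ref{thm:limit}.
\end{proof}

\end{document}
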